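\documentclass[leqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Notation}[Lemma]{Notation}
\newtheorem{Constr}[Lemma]{Construction}

\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Prod}{\operatorname{Prod}}
\newcommand{\Cog}{\operatorname{Cog}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\lora}{\longrightarrow}

\begin{document}

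\title[Cotilting modules from injective precovers]
{Cotilting modules from injective precovers:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{S}\v{t}ov\'{\i}\v{c}ek, Trlifaj and Herbera showed that, up to equivalence,
every cotilting module over a commutative noetherian ring can be built from
complexes of injective covers. We give a short and elementary proof of their
theorem. We compute the class of modules orthogonal to these complexes before
knowing that the complexes are exact. Exactness, which is the main step of the
original proof, then amounts to the hypothesis that the ring belongs to this class.
\end{abstract}


\maketitle

% ------------------------------------------------------------------------------
\section{Introduction}
\label{sec:intro}

The cotilting classes over a commutative noetherian ring $R$ are governed by its
spectrum. By \cite{APST}, they are the classes
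\[
\C(\Y)=\{M \mid \Ass(\mho^iM)\subseteq Y_i \text{ for all } i\ge 0\},
\]
where $\mho^iM$ is the $i$th minimal cosyzygy of $M$, and
$\Y=(Y_0\subseteq Y_1\subseteq\cdots)$ is a chain of generalization closed sets
of primes which reaches $\Spec R$ and satisfies $R\in\C(\Y)$.
\v{S}\v{t}ov\'{\i}\v{c}ek, Trlifaj and Herbera \cite[Theorem 4.12]{STH} found a
cotilting module $C$ inducing $\C(\Y)$. They extend each indecomposable injective
module to the left by injective covers, allowing fewer associated primes at each
step, and take for $C$ the product of the last kernels.

The difficulty is that such covers need not be surjective. The proof in \cite{STH}
therefore has two stages. First, the complexes are shown to be exact
\cite[Theorem 3.5]{STH}. This is an induction whose initial step uses preenvelopes
for definable classes, and whose inductive step builds a homotopy on the injective
coresolution of a free module. Then ${}^\perp C$ is computed from the resulting
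coresolutions, and a theorem of Bazzoni \cite{Baz} shows that $C$ is cotilting.

We show that the first stage can be omitted. Let $D$ be the product of the
complexes, not assumed to be exact. In Proposition~\ref{prop:key}, one long exact
sequence gives
\[
\Hom_R(M,D) \text{ is exact in positive degrees}
\quad\Longleftrightarrow\quad M\in\C(\Y).
\]
We use this equivalence twice. For $M=R$, it says that $D$ is an injective
coresolution of $C$. Once this is known, it says that ${}^\perp C=\C(\Y)$. The
full theorem follows in a few lines (Theorem~\ref{thm:main}), for an arbitrary
choice of precovers. The proof needs only textbook facts about injective modules
and $\Ext$. It uses neither purity nor definable classes, and the classification
from \cite{APST} enters only afterwards, to see that no cotilting class has been
missed (Corollary~\ref{cor:all}).

The construction has been revisited several times. Hrbek and
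\v{S}\v{t}ov\'{\i}\v{c}ek \cite[\S 8]{HS} extended it to cotilting classes of
cofinite type over all commutative rings. They start from a class already known
to be cotilting, and determine the orthogonal class of each cosyzygy by descending
induction. In \cite{ALSV}, both constructions are interpreted as iterated
mutations of an injective cogenerator, within the theory of pure-injective
cosilting objects and their t-structures. For the so-called slice filtrations of
the spectrum, explicit cosilting objects are obtained from local cohomology
in \cite{HNS}.

The ingredients of our proof have earlier sources. The two parts of
Lemma~\ref{lem:two} adapt the computations of $\Ext$ in
\cite[Lemmas 4.6 and 4.8]{STH}. Testing modules against a complex of injectives
which need not be exact is standard in cosilting theory; see \cite{BP,ZW} and
\cite[\S 1]{HHZ}. Our contribution is the observation that those two computations
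do not depend on exactness, and in fact imply it.

% ------------------------------------------------------------------------------
\section{Preliminaries}
\label{sec:prelim}

The ring $R$ is commutative and noetherian, except in Remark~\ref{rem:any}. We
write $E(M)$ for the injective envelope of a module $M$, and put
$\mho M=E(M)/M$ and $\mho^0M=M$. Thus $E(\mho^iM)$ is the $i$th term of the
minimal injective coresolution of $M$. This coresolution is a direct summand of
every injective coresolution of $M$. Recall also that $\Ass E(M)=\Ass M$, that this set is
non-empty when $M\ne0$, and that the injective modules are exactly the direct sums
of modules $E(R/\p)$ with $\p\in\Spec R$ \cite{Mat}.

A \emph{power} of a module $C$ is a direct product of copies of $C$, and $\Prod C$
consists of the direct summands of the powers of $C$. We put
\[
{}^\perp C=\{M\mid \Ext^k_R(M,C)=0 \text{ for all } k\ge1\}.
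\]
For $n\ge1$, we write $M\in\Cog_nC$ if there is an exact sequence
$0\to M\to X^0\to\dots\to X^{n-1}$ in which all $X^j$ are powers of $C$.

\begin{Def} \label{def:cotilt}
We call $C$ an \emph{$n$-cotilting module}, and ${}^\perp C$ the
\emph{$n$-cotilting class induced} by it, if
\begin{itemize}
\item[(C1)] the injective dimension of $C$ is at most $n$;
\item[(C2)] all powers of $C$ lie in ${}^\perp C$;
\item[(C3)] some injective cogenerator has a finite resolution by modules from
$\Prod C$.
\end{itemize}
Cotilting modules inducing the same class are \emph{equivalent}.
\end{Def}

The following criterion is a form of Bazzoni's theorem \cite[Theorem 3.11]{Baz};
compare \cite[Lemma 8.1]{HS} and the proof of \cite[Theorem 4.12]{STH}. To be
self-contained, we include a proof, in which (C3) is obtained by the pushout
argument of Auslander and Buchweitz \cite{AB}.

\begin{Lemma} \label{lem:criterion}
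Let $n\ge1$. Suppose that $C$ satisfies {\rm(C1)} and {\rm(C2)}, and that every
module in ${}^\perp C$ embeds into a power of $C$. Then ${}^\perp C=\Cog_nC$, and
$C$ is $n$-cotilting.
\end{Lemma}

\begin{proof}
If $0\to M\to X^0\to\dots\to X^{n-1}\to N\to0$ is exact with all
$X^j\in{}^\perp C$, then $\Ext^k_R(M,C)\cong\Ext^{k+n}_R(N,C)=0$ for $k\ge1$. So
${}^\perp C$ contains $\Cog_nC$, as well as all $n$th syzygies.

For $M\in{}^\perp C$ and $J=\Hom_R(M,C)$, the canonical map $u\colon M\to C^J$ is
injective by assumption. Consider the exact sequence
\begin{equation} \label{eqn:universal}
0\lora M\stackrel{u}{\lora} C^J\lora M'\lora0 .
\end{equation}
Since $\Hom_R(u,C)$ is surjective and $M,C^J\in{}^\perp C$, also
$M'\in{}^\perp C$. Iterating, we get $M\in\Cog_nC$.

For (C3), truncate a free resolution of an injective cogenerator $W$ to an exact
sequence
\[
0\lora X_n\lora\cdots\lora X_0\lora W\lora0
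\qquad\text{with all } X_i\in{}^\perp C.
\]
For $i=n,\dots,1$ in turn, take \eqref{eqn:universal} with $M=X_i$, and replace
$X_i\to X_{i-1}$ by its pushout $C^J\to P$ along $u$; the next differential is
extended to $P$ by zero on $C^J$. The new complex contains the old one, with
quotient $0\to M'\stackrel{=}{\to}M'\to0$. Hence it is again exact with terms
$X_i\in{}^\perp C$. After these steps, $X_n,\dots,X_1$ are powers of $C$. Now take
\eqref{eqn:universal} with $M=X_0$. The functors $\Ext^k_R(M',-)$, $k\ge1$, vanish
on $X_n,\dots,X_1$, hence on the image of $X_1\to X_0$ by dimension shifting. They
also vanish on $W$, and so on $X_0$. Thus \eqref{eqn:universal} splits, and
$X_0\in\Prod C$.
\end{proof}

\begin{Def} \label{def:precover}
Given a class of modules $\I$, an \emph{$\I$-precover} of $M$ is a map
$f\colon I\to M$ with $I\in\I$ through which all maps from modules in $\I$ to $M$
factor. It need not be surjective. It is an \emph{$\I$-cover} if, in addition,
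every endomorphism $g$ of $I$ with $fg=f$ is invertible.
\end{Def}

% ------------------------------------------------------------------------------
\section{Complexes of injective precovers}
\label{sec:complexes}

Let $Y\subseteq\Spec R$ be \emph{generalization closed}, that is, every prime
contained in a member of $Y$ lies in $Y$. We write $\I(Y)$ for the class of
injective modules $I$ with $\Ass I\subseteq Y$. These are the direct sums of
modules $E(R/\p)$ with $\p\in Y$. We need two well-known facts.

\begin{Lemma} \label{lem:IY}
Let $Y\subseteq\Spec R$ be generalization closed, and let $M$ be a module.
\begin{itemize}
\item[(i)] $\Ass M\subseteq Y$ if and only if $M$ embeds into a power of
$W_Y=\prod_{\p\in Y}E(R/\p)$. In particular, $\I(Y)=\Prod W_Y$ is closed under
products.
\item[(ii)] $M$ has an $\I(Y)$-precover.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) If $\Ass M\subseteq Y$ and $0\ne x\in M$, then $Rx$ contains a copy of $R/\p$
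with $\p\in Y$. Its embedding into $W_Y$ extends to a map $M\to W_Y$, which does
not kill $x$. So $M$ embeds into a power of $W_Y$. Conversely, if $R/\q$ embeds
into such a power, then there is a non-zero map $R/\q\to E(R/\p)$ with $\p\in Y$.
Its image meets $R/\p$ non-trivially, so $\q\subseteq\p$, and $\q\in Y$.

(ii) Take the sum of all maps $E(R/\p)\to M$ with $\p\in Y$, defined on the direct
sum of their domains.
\end{proof}

From now on, we fix $n\ge1$ and a chain $\Y=(Y_0\subseteq Y_1\subseteq\cdots)$ of
generalization closed subsets of $\Spec R$ with $Y_n=\Spec R$. The class $\C(\Y)$
is defined as in the Introduction. Equivalently, $M\in\C(\Y)$ if
$E(\mho^iM)\in\I(Y_i)$ for all $i$. In this section we do not assume that
$R\in\C(\Y)$.

\begin{Constr} \label{constr:D}
For a prime $\p$, let $d=d(\p)\le n$ be the least index with $\p\in Y_d$. We
build a complex in degrees $0,\dots,d$,
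\[
D_\p\colon\qquad
0\lora D_\p^0\lora\cdots\lora D_\p^{d-1}\lora D_\p^{d}=E(R/\p)\lora0,
\]
from right to left. Write $Z^k_\p=\Ker(D^k_\p\to D^{k+1}_\p)$. For $k=d,\dots,1$,
choose an $\I(Y_{k-1})$-precover $D_\p^{k-1}\to Z_\p^k$, and compose it with the
inclusion $Z^k_\p\subseteq D^k_\p$ to obtain the differential. Put
\[
C_\p=Z^0_\p,\qquad
C=\prod_{\p\in\Spec R}C_\p,\qquad
D=\prod_{\p\in\Spec R}D_\p .
\]
Then $D$ is concentrated in degrees $0,\dots,n$, we have $H^0(D)=C$, and
$D^k\in\I(Y_k)$ for all $k\ge0$ by Lemma~\ref{lem:IY}(i). Note that
$C_\p=E(R/\p)$ for $\p\in Y_0$.
\end{Constr}

\begin{Remark} \label{rem:covers}
If all the precovers are chosen to be covers, then $C$ is exactly the module of
\cite[Construction 4.3 and Notation 4.5]{STH}. This choice is possible, because
$\I(Y)$ is closed under direct limits, and for such a class the existence of
precovers of all modules implies that of covers \cite[Corollary 5.2.7]{EJ}. The
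choice plays no role below.
\end{Remark}

\begin{Notation} \label{nota:h}
For a module $M$ and $k,i\ge0$, let
\begin{align*}
h^k(M)&=H^k\Hom_R(M,D)=\prod\nolimits_{\p}H^k\Hom_R(M,D_\p),\\
\X_i&=\{M\mid h^k(M)=0\text{ for all }k>i\}.
\end{align*}
Thus $h^k(M)=0$ means that, for every $\p$, each map $M\to Z^k_\p$ factors through
$D_\p^{k-1}\to Z^k_\p$. The class $\X_n$ contains all modules.
\end{Notation}

\begin{Lemma} \label{lem:two}
Let $i\ge0$.
\begin{itemize}
\item[(i)] $\I(Y_i)\subseteq\X_i$.
\item[(ii)] If $M\in\X_i$, then $\Ass M\subseteq Y_i$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Let $I\in\I(Y_i)$ and $k>i$, so that $I\in\I(Y_{k-1})$. For each $\p$, either
$Z_\p^k=0$, or $D_\p^{k-1}\to Z^k_\p$ is an $\I(Y_{k-1})$-precover. Hence
$h^k(I)=0$.

(ii) Suppose that $\p\in\Ass M$ and $d=d(\p)>i$. View $R/\p$ as a submodule of
$M$, and extend its inclusion into $E(R/\p)=Z_\p^d$ to $M$. As $h^d(M)=0$, the
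extension factors through $D_\p^{d-1}$. So $R/\p$ embeds into
$D_\p^{d-1}\in\I(Y_{d-1})$. This gives $\p\in Y_{d-1}$, contrary to the
minimality of $d$.
\end{proof}

\begin{Prop} \label{prop:key}
$\X_0=\C(\Y)$.
\end{Prop}

\begin{proof}
Since $D$ consists of injective modules, the sequence
$0\to M\to E(M)\to\mho M\to0$ induces exact sequences
\[
h^k(E(M))\lora h^k(M)\lora h^{k+1}(\mho M)\lora h^{k+1}(E(M)).
\]
If $\Ass M\subseteq Y_i$, then $E(M)\in\I(Y_i)$, and the outer terms vanish for
all $k>i$ by Lemma~\ref{lem:two}(i). Together with Lemma~\ref{lem:two}(ii), this
shows that for every module $M$,
\[
M\in\X_i
\quad\Longleftrightarrow\quad
\Ass M\subseteq Y_i\ \text{ and }\ \mho M\in\X_{i+1}.
\]
Apply this to $\mho^iM$ for $i=0,\dots,n-1$. We find that $M\in\X_0$ if and only
if $\Ass(\mho^iM)\subseteq Y_i$ for all $i<n$ and $\mho^nM\in\X_n$. The last
condition always holds, as do the inclusions $\Ass(\mho^iM)\subseteq Y_i$ for
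$i\ge n$.
\end{proof}

% ------------------------------------------------------------------------------
\section{Obtaining the cotilting modules}
\label{sec:main}

We can now prove \cite[Theorem 4.12]{STH}, together with the exactness of the
complexes that define $C$.

\begin{Th} \label{thm:main}
Let $R$ be a commutative noetherian ring and $n\ge1$. Let
$\Y=(Y_0\subseteq Y_1\subseteq\cdots)$ be a chain of generalization closed subsets
of $\Spec R$ such that $Y_n=\Spec R$ and $\Ass(\mho^iR)\subseteq Y_i$ for all
$i\ge0$. Then, for any choice of precovers in Construction~\ref{constr:D}, each
$D_\p$ is an injective coresolution of $C_\p$, the module $C=\prod_\p C_\p$ is
$n$-cotilting, and
\[
{}^\perp C=\Cog_nC=\C(\Y).
\]
\end{Th}

\begin{proof}
By hypothesis $R\in\C(\Y)$, so Proposition~\ref{prop:key} gives
$H^k(D)=h^k(R)=0$ for all $k>0$. Thus $D$ is an injective coresolution of $C$, and
its factor $D_\p$ is one of $C_\p$. It follows that (C1) holds and that
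$h^k=\Ext^k_R(-,C)$. Proposition~\ref{prop:key} now reads ${}^\perp C=\C(\Y)$.

A power of $C$ is coresolved by the corresponding power of $D$, whose $k$th term
lies in $\I(Y_k)$ by Lemma~\ref{lem:IY}(i). The same then holds for its minimal
injective coresolution. So all powers of $C$ lie in $\C(\Y)={}^\perp C$, which is
(C2).

Finally, if $M\in{}^\perp C$, then $\Ass M\subseteq Y_0$. By
Lemma~\ref{lem:IY}(i), $M$ embeds into a power of
$W_{Y_0}=\prod_{\p\in Y_0}C_\p$, and this module is a direct summand of $C$.
Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\begin{Cor} \label{cor:all}
For $n\ge1$, every $n$-cotilting $R$-module is equivalent to one of the modules
$C$ of Theorem~\ref{thm:main}.
\end{Cor}

\begin{proof}
By \cite[Theorem 3.7]{APST}, every $n$-cotilting class over a commutative
noetherian ring equals $\C(\Y)$ for some chain $\Y$ satisfying the hypotheses of
Theorem~\ref{thm:main}.
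\end{proof}

We close by noting that the argument does not depend on commutative algebra.

\begin{Remark} \label{rem:any}
Let $R$ be any ring, let $W_0,\dots,W_n$ be injective modules whose direct sum is
a cogenerator, and put $\I_i=\Prod(W_0\oplus\dots\oplus W_i)$. Assume that each
$W_d$, placed in degree $d$, can be extended to a complex by $\I_{k-1}$-precovers
as in Construction~\ref{constr:D}, and let $D$ be the product of these complexes.
If the class $\C=\{M\mid E(\mho^iM)\in\I_i\text{ for all }i<n\}$ contains $R$,
then $H^0(D)$ is an $n$-cotilting module inducing $\C$.

Indeed, replace the condition $\Ass M\subseteq Y_i$ throughout by $E(M)\in\I_i$,
which says that $M$ is cogenerated by $\I_i$. Only Lemma~\ref{lem:two}(ii) needs a
different argument. If $M\in\X_i$ and $i<d\le n$, then every map $M\to W_d$
factors through a module in $\I_{d-1}$. So if $M$ is cogenerated by $\I_d$, it is
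also cogenerated by $\I_{d-1}$. Descending from $d=n$, we get $E(M)\in\I_i$.
\end{Remark}

% ------------------------------------------------------------------------------
\end{document}
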